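\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\title{Boundary proximity of SLE without two-point estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schramm and Zhou found an integral test that decides whether the chordal
$\SLE_\kappa$ curve, $\kappa\in(0,4]$, meets the graph of a function in an
unbounded set. We give a short proof of their theorem in full generality,
including the critical case $\kappa=4$. The proof uses no two-point estimate, no
second moment computation and no zero--one law. These are replaced by one bounded
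supermartingale, built from powers of $g_t'(x)/(g_t(x)-W_t)$, whose drift is
controlled by H\"older's inequality.
\end{abstract}

\section{Introduction}

For $\kappa\le4$, the Schramm--Loewner evolution ($\SLE$) in the upper half plane
$\HH$ never returns to the real line. It does come close to the line again and
again, and Schramm and Zhou~\cite{SZ} determined exactly how close. The purpose of
this paper is to give a simpler proof of their result.

Let $B_t$ be a standard Brownian motion with filtration $(\F_t)$, and put
$W_t:=\sqrt\kappa\,B_t$. Chordal $\SLE_\kappa$ is defined by Loewner's equation
\begin{equation}\label{e.loewner}
\partial_t g_t(z)=\frac{2}{g_t(z)-W_t}\,,\qquad g_0(z)=z\,.
\end{equation}
Throughout, $\kappa\in(0,4]$. We take the following facts from Rohde and
Schramm~\cite{RS}. Almost surely there is a continuous simple path $\gamma$, with
$\gamma(0)=0$, $\gamma(0,\infty)\subset\HH$ and $|\gamma(t)|\to\infty$, such that
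$g_t$ maps $\HH\setminus\gamma[0,t]$ conformally onto $\HH$ and sends the tip
$\gamma(t)$ to $W_t$. The map $g_t$ extends by reflection across $(0,\infty)$,
where~\eqref{e.loewner} still holds and $g_t>W_t$. The law of $\gamma$ is invariant
under Brownian scaling and under reflection in the imaginary axis. Nothing else
about $\SLE$ will be assumed.

Write
\[
s:=8/\kappa-1\,,\qquad \beta:=s-1\ge0\,.
\]
Given $h:[r,\infty)\to(0,\infty)$, put $\Gamma^h:=\{x+i\,h(x):x\ge r\}$ and
\[
\Lambda(x):=\begin{cases} h(x)^{\beta}&\kappa<4\,,\\
1/\log\bigl(\frac{x}{h(x)}\vee2\bigr)&\kappa=4\,.\end{cases}
\]
The result to be proved is Theorem~1.1 of~\cite{SZ}.

\begin{theorem}[Schramm and Zhou]\label{t.main}
Let $\kappa\in(0,4]$ and $r>1$, and let $h:[r,\infty)\to(0,\infty)$ be a continuous
function with
\begin{equation}\label{e.reg}
\sup\bigl\{\Lambda(x)/\Lambda(y):r\le x\le y\le2x\bigr\}<\infty\,.
\end{equation}
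Then $\gamma\cap\Gamma^h$ is a.s.\ bounded if
\begin{equation}\label{e.test}
\int_r^\infty\frac{\Lambda(x)}{x^{s}}\,dx<\infty\,,
\end{equation}
and it is a.s.\ unbounded otherwise.
\end{theorem}

For example, if $\kappa<4$ and $h(x)=x(\log x)^{-p}$, the intersection is unbounded
exactly when $p\beta\le1$. If $\kappa=4$ and $h(x)=x^{-(\log\log x)^p}$, it is
unbounded exactly when $p\le1$.

The difficult half of the theorem is the divergent one. The proof in~\cite{SZ} is
based on the local martingales $m_t(x)^s$, where
$m_t(x):=g_t'(x)/(g_t(x)-W_t)$. It finds the probability that one of them becomes
large, using extremal length, and bounds the probability that two of them do, using
a hypergeometric local martingale. A second moment computation then gives an
unbounded intersection with positive probability, and a conditional version of the
computation raises this probability to one. Wang and Wu~\cite{WW} extended the
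theorem to $\SLE_\kappa(\rho)$ by the same scheme, with one-point and two-point
estimates obtained from the methods of Lawler~\cite{Lawler}. We know of no earlier
proof that avoids a two-point estimate.

Our argument is as follows. For a suitable convex function $F$, the process
$U_t=\int_1^2F(m_t(x))\,dx$ has a positive drift. In the variable
$u=1/(g_t(x)-W_t)$, its drift and its diffusion coefficient are two integrals over
the half-line, and H\"older's inequality compares them. The outcome is that
$e^{-U_t}$ is a supermartingale for as long as $m_t$ is not too large on $[1,2]$.
But $U_t$ is certain to decrease by a definite amount while the curve grows past
this scale. Hence $m_t$ must become large with a definite probability, whatever the
past may be, and it only remains to multiply over dyadic scales.

Several ingredients are borrowed. The quantity $m_t$ and its use with Koebe's
theorem come from~\cite{SZ}. So does the idea for the convergent half, which is to
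integrate $m_t^s$ and stop at a hitting time; there we only replace an extremal
length estimate by an explicit comparison with a vertical slit. The final symmetry
argument is also theirs. The monotonicity of $g_t'$ on the real line is well known
(see, e.g., \cite[Section~2]{WW}), and Lemma~\ref{l.holder} is an elementary
relative of Carlson's inequality~\cite{Carlson}. All of these are proved below. The
new part is Proposition~\ref{p.lower}. We do not treat the second result
of~\cite{SZ}, on the dimension of the boundary intersection when $4<\kappa<8$.

Section~\ref{s.obs} collects the properties of $m_t$ and proves an upper and a
lower estimate at a single scale. Section~\ref{s.prox} derives
Theorem~\ref{t.main} from them.

\section{The observable and its properties}\label{s.obs}

\subsection{Basic properties}

For $x>0$ and $t\ge0$, set
\[
X_t(x):=g_t(x)-W_t\,,\qquad D_t(x):=\frac{X_t(x)}{g_t'(x)}\,,\qquad
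m_t(x):=\frac1{D_t(x)}\,.
\]
These are positive and jointly continuous in $(t,x)$, and $D_0(x)=x$.

\begin{lemma}\label{l.basic}
For $t\ge0$ and $0<x<y$,
\begin{gather}
D_t(x)\ge x-W_t\,,\qquad D_t(y)\le D_t(x)+(y-x)\,,\label{e.lip}\\
\dist\bigl(x,\gamma[0,t]\bigr)\le4\,D_t(x)\,.\label{e.koebe}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{e.loewner}, $g_t(x)\ge x$ and
\begin{equation}\label{e.der}
g_t'(x)=\exp\Bigl(-\int_0^t\frac{2\,dv}{X_v(x)^2}\Bigr)\in(0,1]\,.
\end{equation}
Thus $D_t(x)\ge X_t(x)\ge x-W_t$. Each $X_v$ is increasing in $x$, so
by~\eqref{e.der} $g_t'$ is nondecreasing. Therefore
\[
D_t(y)=\frac{X_t(x)}{g_t'(y)}+\frac{g_t(y)-g_t(x)}{g_t'(y)}\le D_t(x)+(y-x)\,.
\]
Finally, let $d:=\dist(x,\gamma[0,t])$. The reflected map $g_t$ is univalent in the
disk of radius $d$ about $x$ and omits the value $W_t$ there. Koebe's $1/4$ theorem
gives $g_t'(x)\,d/4\le X_t(x)$.
\end{proof}

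The next lemma is a partial converse to~\eqref{e.koebe}. It plays the role of
Lemma~2.2 in~\cite{SZ}.

\begin{lemma}\label{l.slit}
Suppose that $\gamma(t)=a+ib$ with $a>0$, and that $\gamma[0,t)$ is disjoint from
the segment $S:=[a,a+ib]$. Then
\[
m_t(x)\ge\frac{x-a}{(x-a)^2+b^2}\qquad\text{for all }x>a\,.
\]
\end{lemma}

\begin{proof}
The arc $\gamma[0,t]\cup S$ is a crosscut of $\HH$. Let $\Omega$ be the unbounded
component of its complement in $\HH$. The boundary of $\Omega$ consists of
$(-\infty,0]$, the left side of $\gamma[0,t]$, the side of $S$ facing $+\infty$,
and $[a,\infty)$. Let $\psi(z):=\sqrt{(z-a)^2+b^2}$, with the branch that maps
$\HH\setminus S$ onto $\HH$.

The functions $\arg(g_t-W_t)$ and $\arg\psi$ are harmonic in $\Omega$ and take
values in $(0,\pi)$. Apart from finitely many points, the first equals $\pi$ on the
first two boundary arcs, and the second equals $0$ on the last two. By the maximum
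principle for bounded harmonic functions, $\arg(g_t-W_t)\ge\arg\psi$ in $\Omega$.
Both sides vanish on $(a,\infty)$. Comparing their normal derivatives at $x$ gives
$m_t(x)\ge\psi'(x)/\psi(x)$, which is the claim.
\end{proof}

We now fix $x$ and abbreviate $m=m_t(x)$ and $X=X_t(x)$. From
$dX=2X^{-1}dt-\sqrt\kappa\,dB_t$ and~\eqref{e.der} we get
\[
d\log m=\frac{\sqrt\kappa}{X}\,dB_t-\frac{\kappa s}{2X^2}\,dt\,.
\]
It\^o's formula then shows that, for $F\in C^2(0,\infty)$,
\begin{equation}\label{e.ito}
dF(m)=\sqrt\kappa\,F'(m)\,\frac mX\,dB_t
+\frac\kappa2\,\bigl(mF''(m)-\beta F'(m)\bigr)\,\frac m{X^2}\,dt\,.
\end{equation}
In particular, $m_t(x)^s$ is a positive local martingale.

\subsection{Estimates at one scale}

For $\eps>0$, define
\[
\lambda(\eps):=\begin{cases}\eps^\beta&\kappa<4\,,\\
1/\log(\eps^{-1}\vee2)&\kappa=4\,.\end{cases}
\]
Below, $c$ and $C$ denote positive constants that depend only on $\kappa$ and may
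change from line to line. The function $\lambda$ is positive and nondecreasing, and
\begin{equation}\label{e.double}
\lambda(2\eps)\le C\,\lambda(\eps)\,.
\end{equation}

\begin{prop}\label{p.upper}
For $\eps\in(0,1/2]$, the probability that $\gamma$ hits the rectangle
$[1,2]\times[0,\eps]$ is at most $C\,\lambda(\eps)$.
\end{prop}

\begin{proof}
Let $T$ be the hitting time of the rectangle. On the event $T<\infty$, write
$\gamma(T)=a+ib$. Lemma~\ref{l.slit} applies at time $T$, and since $b\le\eps$ it
gives $m_T(a+v)\ge1/(2v)$ for $v\ge\eps$. Hence
\[
\int_1^3m_T(x)^s\,dx\ge\int_\eps^1(2v)^{-s}\,dv\ge\frac c{\lambda(\eps)}\,.
\]
On the other hand, a positive local martingale is a supermartingale, so
$E\bigl(m_T(x)^s;\,T<\infty\bigr)\le x^{-s}\le1$ for $x\in[1,3]$. Integrating over
$x$ gives $c\,P(T<\infty)\le2\lambda(\eps)$.
\end{proof}

For the lower estimate we assign a time interval to each dyadic interval
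$I_n:=[2^n,2^{n+1}]$, $n\in\Z$. Let
\[
\tau_n:=\inf\bigl\{t\ge0:D_t(2^n)=3\cdot2^n\bigr\}\,.
\]
This stopping time is a.s.\ finite by the first inequality in~\eqref{e.lip},
because $W$ is unbounded below. The second inequality in~\eqref{e.lip} gives, for
every $x\in I_n$,
\begin{equation}\label{e.ends}
D_t(x)\le4\cdot2^n\quad\text{for }t\le\tau_n\,,\qquad\qquad
D_{\tau_{n+1}}(x)\ge5\cdot2^n\,.
\end{equation}
In particular, $\tau_n<\tau_{n+1}$. Define the $\F_{\tau_{n+1}}$-measurable event
\[
\mathcal A_n(\eps):=\bigl\{D_t(x)>\eps\,2^n\text{ for all }x\in I_n
\text{ and }t\in[\tau_n,\tau_{n+1}]\bigr\}\,.
\]

\begin{prop}\label{p.lower}
For $n\in\Z$ and $\eps\in(0,1/2]$, almost surely
\[
P\bigl(\mathcal A_n(\eps)\bigm|\F_{\tau_n}\bigr)\le e^{-c\,\lambda(\eps)}\,.
\]
\end{prop}

The proof rests on the following inequality.

\begin{lemma}\label{l.holder}
If $f:(0,\infty)\to[0,1]$ is measurable, then
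\[
\Bigl(\int_0^\infty f(u)\,du\Bigr)^2\le4\int_0^\infty u\,f(u)^{3/2}\,du\,.
\]
\end{lemma}

\begin{proof}
Let $J$ be the integral on the right. We may assume that $0<J<\infty$. For $a>0$,
the bound $f\le1$ on $(0,a)$ and H\"older's inequality on $(a,\infty)$ give
\[
\int_0^\infty f\,du\le a+J^{2/3}\Bigl(\int_a^\infty u^{-2}\,du\Bigr)^{1/3}
=a+J^{2/3}a^{-1/3}\,.
\]
Take $a=J^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.lower}]
By Brownian scaling we may take $n=0$. Define a number $\delta>0$ and an increasing
function $\phi$ on $(0,\infty)$ by
\[
\begin{aligned}
\delta&:=\beta/2\,,&\qquad\phi(y)&:=\tfrac12\bigl(y^{2\delta}+y^{3\delta}\bigr)
&\qquad&\text{if }\kappa<4\,,\\
\delta&:=1/\log(1/\eps)\,,&\phi(y)&:=y^\delta&&\text{if }\kappa=4\,.
\end{aligned}
\]
In both cases $\phi(1)=1$, and
\begin{equation}\label{e.phi}
y\,\phi'(y)-\beta\,\phi(y)\ge\frac\delta2\,\phi(y)^{3/2}\quad\text{for }0<y\le1\,,
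\qquad\quad\delta\,\phi(\eps/5)\ge c\,\lambda(\eps)\,.
\end{equation}
Indeed, if $\kappa<4$, then $y\phi'-\beta\phi=\delta y^{3\delta}/2$ and
$y^\beta/2\le\phi(y)\le y^{2\delta}$ on $(0,1]$. If $\kappa=4$, then
$y\phi'-\beta\phi=\delta\phi$, while $\delta=\lambda(\eps)<2$ and
$\phi(\eps/5)=e^{-1}5^{-\delta}$. Set
\[
F(m):=\frac\delta8\int_0^m\phi(\eps v)\,dv\,,\qquad
U_t:=\int_1^2F\bigl(m_t(x)\bigr)\,dx\,,
\]
and
\[
T:=\tau_1\wedge\inf\Bigl\{t\ge\tau_0:\min_{x\in[1,2]}D_t(x)\le\eps\Bigr\}\,.
\]

We claim that $e^{-U_t}$ is a supermartingale between the times $\tau_0$ and $T$.
Integrate~\eqref{e.ito} over $x\in[1,2]$. The coefficients are jointly continuous
in $(t,x)$, so the stochastic Fubini theorem applies after localization. We obtain
$dU_t=\sqrt\kappa\,Q_t\,dB_t+\frac\kappa2\,V_t\,dt$, where
\[
Q_t:=\int_1^2F'(m)\,\frac mX\,dx\,,\qquad
V_t:=\int_1^2\bigl(mF''(m)-\beta F'(m)\bigr)\,\frac m{X^2}\,dx\,.
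\]
Consequently,
\begin{equation}\label{e.exp}
d\,e^{-U_t}=-\sqrt\kappa\,e^{-U_t}Q_t\,dB_t
+\frac\kappa2\,e^{-U_t}\bigl(Q_t^2-V_t\bigr)\,dt\,.
\end{equation}
Fix $t\in[\tau_0,T)$, so that $\eps\,m_t(x)\le1$ on $[1,2]$. Substitute
$u=1/X_t(x)$, which is strictly decreasing in $x$ and satisfies
$du=-(m/X)\,dx$. Let $f(u):=\phi(\eps\,m_t(x))$ when $u=1/X_t(x)$ with $x\in[1,2]$,
and let $f(u):=0$ for all other $u$. Then $0\le f\le1$, and by~\eqref{e.phi}
\[
Q_t=\frac\delta8\int_0^\infty f(u)\,du\,,\qquad
V_t\ge\frac{\delta^2}{16}\int_0^\infty u\,f(u)^{3/2}\,du\,.
\]
Lemma~\ref{l.holder} gives $Q_t^2\le V_t$. Thus the drift in~\eqref{e.exp} is
nonpositive on $[\tau_0,T)$. Since $0<e^{-U_t}\le1$, the claim follows.

By~\eqref{e.ends}, $U_{\tau_0}\ge F(1/4)$ and $U_{\tau_1}\le F(1/5)$. On
$\mathcal A_0(\eps)$ we have $T=\tau_1$. Optional stopping therefore yields
\[
e^{-F(1/5)}\,P\bigl(\mathcal A_0(\eps)\bigm|\F_{\tau_0}\bigr)
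\le E\bigl(e^{-U_T}\bigm|\F_{\tau_0}\bigr)\le e^{-U_{\tau_0}}\le e^{-F(1/4)}\,.
\]
Finally, $F(1/4)-F(1/5)\ge\delta\,\phi(\eps/5)/160\ge c\,\lambda(\eps)$
by~\eqref{e.phi}.
\end{proof}

\section{Proximity estimates}\label{s.prox}

Let $h$ be as in Theorem~\ref{t.main}, and set
\[
L(x):=\lambda\bigl(h(x)/x\bigr)=x^{-\beta}\Lambda(x)\,.
\]
The integral in~\eqref{e.test} equals $\int_r^\infty L(x)\,dx/x$.
Applying~\eqref{e.reg} four times, we find $A<\infty$ such that
\begin{equation}\label{e.L}
L(x)\le A\,L(y)\qquad\text{whenever }r\le x\le y\le16\,x\,.
\end{equation}
In this section, $n$ ranges over the integers with $2^{n-2}\ge r$.

\subsection{Bounded intersection}

Assume~\eqref{e.test}, and let $\eps_n:=2\max_{x\in I_n}h(x)/x$.
By~\eqref{e.double} and~\eqref{e.L},
\[
\lambda(\eps_n)\le C\max_{I_n}L\le C\,A\int_{I_{n+1}}L(x)\,\frac{dx}x\,.
\]
Hence $\sum_n\lambda(\eps_n)<\infty$, and in particular $\eps_n\to0$. The part of
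$\Gamma^h$ over $I_n$ lies in the rectangle $I_n\times[0,\eps_n2^n]$. By
Proposition~\ref{p.upper} and scaling, for large $n$ this rectangle is hit with
probability at most $C\lambda(\eps_n)$. By the Borel--Cantelli lemma, a.s.\ only
finitely many of the rectangles are hit, so $\gamma\cap\Gamma^h$ is bounded.\qed

\subsection{Unbounded intersection}

Assume that the integral in~\eqref{e.test} diverges, and this time let
\[
\eta_n:=\min\bigl\{h(x)/x:2^{n-1}\le x\le2^{n+2}\bigr\}\,,\qquad
\eps_n:=(\eta_n\wedge1)/8\,.
\]
By~\eqref{e.L}, $\int_{I_{n-2}}L(x)\,dx/x\le A\,\lambda(\eta_n)$, so
$\sum_n\lambda(\eta_n)=\infty$. It follows that $\sum_n\lambda(\eps_n)=\infty$: this
is clear if $\eta_n>1$ infinitely often, and otherwise it follows
from~\eqref{e.double}. Proposition~\ref{p.lower} and successive conditioning give,
for every $N$,
\[
P\Bigl(\,\bigcap_{n\ge N}\mathcal A_n(\eps_n)\Bigr)
\le\exp\Bigl(-c\sum_{n\ge N}\lambda(\eps_n)\Bigr)=0\,.
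\]
Thus a.s.\ $\mathcal A_n(\eps_n)$ fails for infinitely many $n$.

When it fails, \eqref{e.koebe} shows that $\gamma$ has a point $x+iy$ within
distance $(\eta_n\wedge1)\,2^{n-1}$ of $I_n$. For this point,
$2^{n-1}\le x\le2^{n+2}$ and $y\le\eta_n2^{n-1}\le\eta_nx\le h(x)$. Hence $\gamma$
a.s.\ visits the region
\[
\Theta:=\{x+iy:x\ge r,\ 0\le y\le h(x)\}
\]
at points of arbitrarily large modulus, and so at arbitrarily large times. By
symmetry, it also visits the mirror image of $\Theta$, which is disjoint from
$\Theta$, at arbitrarily large times. Therefore $\gamma$ meets
$\HH\cap\partial\Theta$ at arbitrarily large times. This set is contained in the
union of $\Gamma^h$ and the bounded segment $[r,r+i\,h(r)]$. Since
$|\gamma(t)|\to\infty$, the set $\gamma\cap\Gamma^h$ is a.s.\ unbounded. This
completes the proof of Theorem~\ref{t.main}.\qed

\begin{thebibliography}{9}

\bibitem{Carlson}
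F.~Carlson. (1934).
Une in\'egalit\'e.
{\em Ark. Mat. Astr. Fys.}, 25B:1--5.

\bibitem{Lawler}
G.~F.~Lawler. (2015).
Minkowski content of the intersection of a Schramm--Loewner evolution (SLE) curve
with the real line.
{\em J. Math. Soc. Japan}, 67:1631--1669.

\bibitem{RS}
S.~Rohde and O.~Schramm. (2005).
Basic properties of SLE.
{\em Ann. Math.}, 161:883--924.

\bibitem{SZ}
O.~Schramm and W.~Zhou. (2010).
Boundary proximity of SLE.
{\em Probab. Theory Related Fields}, 146:435--450. \mbox{arXiv:0711.3350}.

\bibitem{WW}
M.~Wang and H.~Wu. (2015).
Remarks on the intersection of $\SLE_\kappa(\rho)$ curve with the real line.
\mbox{arXiv:1507.00218}.

\end{thebibliography}
\end{document}
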